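# MONOTONICITY OF THE ELECTRONIC ENERGY OF HEAVY NEUTRAL DIATOMIC MOLECULES

Claude

*Autonomous unpublished manuscript*

We consider a diatomic molecule with clamped nuclei and ask whether its electronic energy increases with the distance between the nuclei. Lieb and Simon proved this in 1978 for one electron. We prove it at all distances for the full fermionic Hamiltonian of heavy neutral molecules whose charge ratio is fixed and small enough. For any fixed ratio, we prove it outside a window of distances of the order of the innermost shell. We also prove it for the two-electron model of $H_2$ in a strong magnetic field, which answers a question of Beau, Benguria, Brummelhuis and Duclos.

**1. Introduction.** We consider two nuclei of integer charges $Z\ge z\ge1$, placed at $0$ and at $b:=R\mathbf u$, where $\mathbf u$ is a unit vector of $\mathbb R^3$. The molecule has $N:=Z+z$ electrons, and we set $\theta:=z/N$. For a potential $V$, let $E(V)$ be the bottom of the spectrum of

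$$H=\sum_{i=1}^N\Big(-\frac12\Delta_i-V(x_i)\Big)+\sum_{i<j}\frac1{|x_i-x_j|}\qquad\text{on }\bigwedge^NL^2(\mathbb R^3;\mathbb C^2).$$

The electronic energy, which leaves out the repulsion of the nuclei, is

$$e(R):=E(V_R),\qquad V_R(x):=\frac Z{|x|}+\frac z{|x-b|}.$$

The problem is to show that $e$ is increasing, that is, that the electrons always pull the nuclei together. The following properties are classical (see [13] for the first and [17] for the others).

1. $e(R)$ is an eigenvalue, and it does not exceed the lowest energy of $N-1$ electrons in the same potential.
2. $R\mapsto R^2e(R)$ is concave. In particular, $e$ is locally Lipschitz on $(0,\infty)$.
3. $e(R)\ge e(0)$.

Monotonicity is more delicate. The basic result is due to Lieb and Simon [15]; see [5] for another proof and [11] for several nuclei.

FACT 1.1. If the $N$ electrons are replaced by a single electron, then $e$ is increasing.

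The proofs use positivity of the ground state and of the heat kernel, which is lost for fermions. The authors of [2] record that they know of no rigorous result for more than one electron, and we know of no later one.

Benguria [3] proved monotonicity in Thomas–Fermi theory, which we now recall. Set $c_0:=2^{3/2}/(3\pi^2)$ and

$$D(\sigma):=\frac12\iint\frac{\sigma(x)\sigma(y)}{|x-y|},\qquad v_\ell(x):=\frac{1-\theta}{|x|}+\frac\theta{|x-\ell\mathbf u|},$$

$$e^{TF}(\ell):=\min_{\sigma\ge0}\Big\{\frac35c_0^{-2/3}\int\sigma^{5/3}-\int v_\ell\sigma+D(\sigma)\Big\}.$$

We take the following from [14] (see also [9]).

FACT 1.2. (i) The minimizer has mass 1 and satisfies $\sigma=c_0\phi^{3/2}$, where $\phi:=v_\ell-\sigma*|x|^{-1}\ge0$.

(ii) If $N\to\infty$, $z/N\to\theta>0$ and $N^{1/3}R\to\ell\in(0,\infty)$, then $N^{-7/3}e(R)\to e^{TF}(\ell)$.

(iii) Let $E^{at}(n,Z)$ be the lowest energy of $n$ electrons around one nucleus of charge $Z$. If $Z\to\infty$ and $n/Z\to t>0$, then $Z^{-7/3}E^{at}(n,Z)$ converges. The limit is strictly decreasing in $t$ on $(0,1]$ and constant on $[1,\infty)$.

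This describes $e$ only on the length scale $N^{-1/3}$. At much smaller or much larger distances, the whole variation of $e$ is lost in the error $o(N^{7/3})$. Our approach is to express $e'(R)$ through deformations of the ground state that act only near the nuclei, and to estimate the result on the scale $R$ itself. The necessary local estimates are proved in Section 2. They give our main result.

PROPOSITION 1.3. *There is $\theta_0>0$ with the following property. For every $\delta>0$ there is $N_0$ such that, if $N\ge N_0$ and $\delta\le\theta\le\theta_0$, then $e$ is strictly increasing on $(0,\infty)$.*

Thus monotonicity holds at all distances for a positive proportion of all pairs $(Z,z)$. Proposition 1.3 follows from parts (ii) and (iii) of the next statement, since the two intervals overlap for large $N$. Parts (i) and (iii) also cover equal charges.

PROPOSITION 1.4. (i) *There is $c>0$ such that, for all $N$ large enough, $e$ is strictly increasing on $(0,c/N]$.*

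(ii) *There is $\theta_0>0$ such that, if $\theta\le\theta_0$, then $e$ is strictly increasing on $(0,\theta_0N^{-1/3}]$.*

(iii) *For every $\delta>0$ there is $C$ such that, if $\theta\ge\delta$ and $N\ge C$, then $e$ is strictly increasing on $[C/N,\infty)$.*

REMARK 1.5. We do not settle the problem for every neutral molecule. Three cases remain: the window $c/N<R<C/N$ when $\theta>\theta_0$, the distances $R>\theta_0N^{-1/3}$ when $\theta\to0$, and light molecules, including $H_2$ without magnetic field. Our constants are not explicit.

Some restriction on the number of electrons is necessary. For two electrons and two nuclei of charge $z<1/2$, the large distance expansion [16] reads $e(R)=-z^2+(1-2z)/R+o(1/R)$, so that $e$ exceeds its limit at infinity.

Our second result concerns $H_2$ in a strong magnetic field. In that limit, a molecule with two electrons and two nuclei of charge $Z$ is described by

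$$h_a=-\frac12(\partial_x^2+\partial_y^2)-\sum_\pm\big(\delta(x\pm a)+\delta(y\pm a)\big)+\frac1Z\,\delta(x-y)\qquad\text{on }L^2(\mathbb R^2),$$

where $2a$ is the rescaled distance between the nuclei. Let $e_\delta(a)$ be the bottom of its spectrum. Beau, Benguria, Brummelhuis and Duclos [2] need the monotonicity of $e_\delta$ for their asymptotics of the equilibrium distance. They leave its proof open and check it numerically on a bounded interval. In Section 4, we prove the following.

PROPOSITION 1.6. *For every $Z\ge1/2$, the function $e_\delta$ is strictly increasing on $(0,\infty)$.*

**2. Local estimates.** In this section, $V$ is the potential of at most three positive point charges, not necessarily integers, whose sum is $N$. Property 1 still holds. Let $\Psi$ be any normalized ground state, let $\gamma$ be its one-body density matrix and let $\rho$ be its density. Thus $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N$. With spins summed, we set

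$$\tau(x_1):=N\int|\nabla_1\Psi|^2\,dx_2\cdots dx_N,\qquad w(x_1):=N\int\sum_{j\ge2}\frac{|\Psi|^2}{|x_1-x_j|}\,dx_2\cdots dx_N.$$

We use the Lieb–Thirring inequality [13]: $\operatorname{Tr}(-\Delta\Gamma)\ge c\int\rho_\Gamma^{5/3}$ whenever $0\le\Gamma\le1$. We also write

$$H-E(V)=-\frac12\Delta_1-V(x_1)+W_1+M,\tag{2.1}$$

where $W_1:=\sum_{j\ge2}|x_1-x_j|^{-1}$ and $M$ acts on the last $N-1$ variables. By property 1, $M\ge0$ on functions antisymmetric in these variables.

Let $\chi$ be real, bounded and Lipschitz. As in [4] and [12], we pair the Schrödinger equation with $\chi(x_1)^2\Psi$ and drop $M$. This gives

$$\frac N2\|\nabla_1(\chi(x_1)\Psi)\|^2+\int\chi^2w\le\int\Big(\chi^2V+\frac12|\nabla\chi|^2\Big)\rho.\tag{2.2}$$

LEMMA 2.1. *Let $y\in\mathbb R^3$, $p>0$ and $s\ge1/p$. Assume that $\int_{B(y,t)}V^{5/2}\le Kp^5t^3$ for all $t\ge s$. Then, for all $t\ge s$,*

$$\int_{B(y,t)}\big(p^2\rho+\rho^{5/3}+\tau+w\big)\le C_Kp^5t^3.$$

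PROOF. Set $n(t):=\int_{B(y,t)}\rho$ and $m:=\sup_{t\ge s}n(t)/(pt)^3$, which is finite. In (2.2), take $0\le\chi\le1$ equal to 1 on $B(y,t)$ and to 0 outside $B(y,2t)$, with $|\nabla\chi|\le1/t$. By the Lieb–Thirring inequality for $\chi\gamma\chi$ and Young's inequality, $\int\chi^2V\rho$ is at most half of the first term of (2.2) plus $C\int_{B(y,2t)}V^{5/2}$. Since $pt\ge1$,

$$\int_{B(y,t)}(\rho^{5/3}+\tau+w)\le C_K\big(p^5t^3+t^{-2}n(2t)\big)\le C_K(1+m)p^5t^3.$$

Hölder's inequality gives $n(t)^{5/3}\le Ct^2\int_{B(y,t)}\rho^{5/3}$. Hence $m^{5/3}\le C_K(1+m)$, and $m\le C_K$. $\square$

We always have $\int_{B(y,t)}V^{5/2}\le CN^{5/2}t^{1/2}$. The lemma thus applies with any $s\ge1/N$ and $p^2=N/s$, and yields

$$\int_{B(y,s)}\Big(\frac Ns\rho+\rho^{5/3}+\tau+w\Big)\le CN^{5/2}s^{1/2}\qquad\text{for }s\ge1/N.\tag{2.3}$$

For $r\ge1/N$, define the rescaled density $\rho_r(x):=(r/N)^{3/2}\rho(rx)$. By (2.3), it is bounded in $L^{5/3}_{loc}$. A sum over dyadic shells gives

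$$\int_{|x|>L}\frac{\rho_r(x)}{|x|^2}\,dx\le CL^{-1/2}\qquad\text{for }L\ge1.\tag{2.4}$$

Next, we obtain a modulus of continuity that is uniform in the number of electrons.

LEMMA 2.2. *Assume the hypothesis of Lemma 2.1 with $s=1/p$. Assume also that $V\le Kp^2+V_0$ on $B(y,2/p)$, where $V_0$ is the potential of positive point charges of sum at most $p$. Then, for $x,x'\in B(y,1/p)$,*

$$\rho(x)\le C_Kp^3\qquad\text{and}\qquad|\rho(x)-\rho(x')|\le C_Kp^{7/2}|x-x'|^{1/2}.$$

*In particular, this holds with $p=N$ for every $y$.*

PROOF. Let $\chi$ be a smooth cutoff on the scale $1/p$, equal to 1 on $B(y,1/p)$ and supported in $B(y,2/p)$. The function $\Phi:=\sqrt N\chi(x_1)\Psi$ belongs to $H^2$, and by (2.1),

$$\Big(-\frac12\Delta_1+W_1+M\Big)\Phi=g:=V(x_1)\Phi-\sqrt N\Big(\nabla\chi\cdot\nabla_1\Psi+\frac12(\Delta\chi)\Psi\Big).$$

Lemma 2.1 and Hardy's inequality give $\|\Phi\|\le C_K$ and $\|g\|\le C_Kp^2$.

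The operators $-\Delta_1$ and $M$ are nonnegative and act on different variables, so $\langle-\Delta_1\Phi,M\Phi\rangle\ge0$. Also, $\operatorname{Re}\langle-\Delta_1\Phi,W_1\Phi\rangle\ge0$, because for $f\in H^2(\mathbb R^3)$,

$$\operatorname{Re}\Big\langle-\Delta f,\frac f{|x|}\Big\rangle=\int\frac{|\nabla f|^2}{|x|}+2\pi|f(0)|^2$$

(this positivity is the one used in [12]). Therefore $\|\Delta_1\Phi\|\le2\|g\|\le C_Kp^2$.

We now view $\Phi$ as a function of $x_1$ with values in a Hilbert space. By Sobolev's inequality, it is bounded by $C_Kp^{3/2}$ and its $C^{1/2}$ seminorm is at most $C_Kp^2$. Since $\rho(x)=\|\Phi(x,\cdot)\|^2$ on $B(y,1/p)$, the lemma follows. $\square$

To identify the limits of $\rho_r$, we compare with the reduced Hartree–Fock functional, in the spirit of [1] and [18]. For $0\le\Gamma\le1$, set

$$\mathcal E_V(\Gamma):=\operatorname{Tr}\Big(-\frac12\Delta-V\Big)\Gamma+D(\rho_\Gamma).$$

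Lieb's variational principle [10], with the fact that adding electrons does not raise the energy, shows that $\mathcal E_V(\Gamma)$ is at least the lowest energy of $n$ electrons whenever $\operatorname{Tr}\Gamma\le n$. Conversely, the Lieb–Oxford inequality [13] gives $\mathcal E_V(\gamma)\le E(V)+C\int\rho^{4/3}$.

Splitting the Coulomb kernel at a suitable radius, we have, for $\sigma\ge0$,

$$\|\sigma*|x|^{-1}\|_\infty\le C\Big(\int\sigma\Big)^{1/6}\Big(\int\sigma^{5/3}\Big)^{1/2}.\tag{2.5}$$

Suppose that $\operatorname{Tr}\Gamma\le N$ and $\operatorname{Tr}(-\frac12\Delta-V)\Gamma\le0$. Then (2.5) and the Lieb–Thirring inequality imply

$$\int\rho_\Gamma^{5/3}+\int V\rho_\Gamma\le CN^{7/3},\qquad\|\rho_\Gamma*|x|^{-1}\|_\infty\le CN^{4/3}.\tag{2.6}$$

This applies to $\gamma$. By the Cauchy–Schwarz inequality, $\int\rho^{4/3}\le CN^{5/3}$, and hence

$$\mathcal E_V(\gamma)-CN^{5/3}\le E(V)\le\mathcal E_V(\Gamma)\qquad\text{whenever }\operatorname{Tr}\Gamma\le N.\tag{2.7}$$

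LEMMA 2.3. *There is a function $U$ with $0\le U\le CN^{4/3}$ such that the positive and negative parts of $k:=-\frac12\Delta-V+U$ satisfy*

$$\operatorname{Tr}k_+\gamma+\operatorname{Tr}k_-(1-\gamma)\le CN^{5/3}.$$

PROOF. The functional $\mathcal E_V$ is convex and weakly lower semicontinuous. It has a minimizer $\gamma_0$ under the constraint $\operatorname{Tr}\Gamma\le N$; let $\sigma_0$ be its density. By convexity, there is $\mu\ge0$ with $\mu(N-\operatorname{Tr}\gamma_0)=0$ such that $\gamma_0$ minimizes $\mathcal E_V(\Gamma)+\mu\operatorname{Tr}\Gamma$ without this constraint.

Set $U:=\sigma_0*|x|^{-1}+\mu$. Then $\gamma_0$ minimizes $\operatorname{Tr}k\Gamma$, so that $\operatorname{Tr}k\gamma_0=-\operatorname{Tr}k_-\le0$. In particular, $\mu N\le\int V\sigma_0$, and the bound on $U$ follows from (2.6). Finally,

$$\operatorname{Tr}k_+\gamma+\operatorname{Tr}k_-(1-\gamma)=\operatorname{Tr}k(\gamma-\gamma_0)=\mathcal E_V(\gamma)-\mathcal E_V(\gamma_0)-D(\rho-\sigma_0).$$

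We conclude by (2.7), since $D\ge0$. $\square$

For atoms, the limits in the next lemma are the subject of the strong Scott conjecture and of its extension to intermediate scales [6, 7, 8]. We need them for nuclei whose separation is at most the scale of observation, so we give a proof.

LEMMA 2.4. *Let $N\to\infty$, $r\ge1/N$ and $N^{1/3}r\to0$. Assume that the charges and positions in the rescaled potential $(r/N)V(rx)$ converge, and let $v$ be the limiting potential.*

(i) *If $r=1/N$ and $v=1/|x|$, then $\rho_r\to\rho^H$ in $C^{1/4}_{loc}$. Here $\rho^H$ is the density of the projection onto the bound states of $-\frac12\Delta-1/|x|$; it is radial and positive.*

(ii) *If $Nr\to\infty$, then $\rho_r\to c_0v^{3/2}$ weakly in $L^{5/3}_{loc}$.*

PROOF. We measure lengths in units of $r$ and energies in units of $N/r$, keeping the names $k$ and $\gamma$. Set $\hbar:=(Nr)^{-1/2}$. Then $k$ has kinetic part $-\frac12\hbar^2\Delta$, the rescaled $U$ is $O(N^{1/3}r)=o(1)$, and $\rho_r$ is $\hbar^3$ times the density of $\gamma$. For $\varepsilon>0$, let $\Pi_+:=\mathbb 1(k>\varepsilon)$ and $\Pi_-:=\mathbb 1(k<-\varepsilon)$. Since $\hbar^3(r/N)N^{5/3}\le N^{-1/3}$, Lemma 2.3 gives

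$$\hbar^3\big(\operatorname{Tr}\Pi_+\gamma+\operatorname{Tr}\Pi_-(1-\gamma)\big)\longrightarrow0.\tag{2.8}$$

(i) Here $\hbar=1$, and $k$ converges to the hydrogen operator in the strong resolvent sense. Thus $\Pi_\pm$ converge strongly, provided $-\varepsilon$ is not a hydrogen eigenvalue. By (2.8), any weak limit of $\gamma$ equals 1 on the negative spectral subspace and 0 on the positive one. Since 0 is not an eigenvalue, $\gamma$ converges weakly to the projection onto the bound states.

For real $\chi\in C_c^\infty$, the operator $\chi\mathbb 1(-\Delta\le L)\chi$ is trace class. By (2.3), its trace against $\gamma$ differs from $\int\chi^2\rho_r$ by at most $C_\chi/L$. Hence $\int\chi^2\rho_r\to\int\chi^2\rho^H$. Lemma 2.2 gives compactness in $C^{1/4}_{loc}$, and (i) follows.

(ii) Fix a real, radial, normalized $g\in C_c^\infty$. Set

$$g_\hbar(x):=\hbar^{-3/4}g(x/\sqrt\hbar),\qquad f_{q,\xi}(x):=g_\hbar(x-q)e^{i\xi\cdot x/\hbar}.$$

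Let $m(q,\xi)\in[0,1]$ be $\langle f_{q,\xi},\gamma f_{q,\xi}\rangle$, averaged over the spin, and let $\kappa(q,\xi):=|\xi|^2/2-v(q)$. We have $\|(k-\kappa(q,\xi))f_{q,\xi}\|\to0$ uniformly on any compact set $\mathcal C$ of phase space that avoids the limiting positions of the nuclei.

If $\kappa\ge2\varepsilon$ on $\mathcal C$, it follows that $\|(1-\Pi_+)f_{q,\xi}\|\to0$ uniformly on $\mathcal C$. The resolution of the identity by coherent states and (2.8) then give

$$\int_{\mathcal C}m\le(2\pi\hbar)^3\operatorname{Tr}\Pi_+\gamma+o(1)\longrightarrow0.$$

Likewise, $\int_{\mathcal C}(1-m)\to0$ if $\kappa\le-2\varepsilon$ on $\mathcal C$. Thus $m\to\mathbb 1(\kappa<0)$ in $L^1_{loc}$.

By (2.3), $\int_{|q|<L}\int|\xi|^2m\,d\xi\,dq$ is bounded for each $L$. We may therefore integrate over $\xi$, and obtain

$$\rho_r*g_\hbar^2=\frac2{(2\pi)^3}\int m\,d\xi\longrightarrow c_0v^{3/2}\qquad\text{in }L^1_{loc}.$$

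Since $\rho_r$ is bounded in $L^{5/3}_{loc}$, this proves (ii). $\square$

**3. Proof of Proposition 1.4.** Call $R$ *regular* if $e$ is differentiable at $R$. By property 2, it is enough to show that $e'(R)>0$ at the regular points of each interval.

If one of the three statements were false, there would be a sequence of triples $(Z,z,R)$, with $N\to\infty$, $R$ regular and $e'(R)\le0$, satisfying respectively:

- (a) $NR\to0$;
- (b) $\theta\to0$ and $N^{1/3}R\to0$;
- (c) $\theta\ge\delta$ and $NR\to\infty$.

Passing to a subsequence, we assume that $\theta$, $NR$, $\theta NR$ and $N^{1/3}R$ have limits in $[0,\infty]$. Section 3.1 provides formulas for $e'$. Cases (a) and (b) are excluded in Sections 3.2 and 3.3, and case (c) in Sections 3.4 and 3.5.

3.1. *Deformations.* Let $\Psi$ be a ground state at a regular distance $R$, and write $\langle\cdot\rangle$ for expectation in $\Psi$. Given a vector field $Y\in C_c^\infty$, we transport each electron by $x\mapsto x+tY(x)$, with Jacobian $J_t$. The energy of the transported state, with the nuclei at distance $R'$, is

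$$\begin{aligned}&\frac12\sum_i\Big\|(I+tDY(x_i))^{-T}\Big(\nabla_i\Psi-\frac12\Psi\nabla\log J_t(x_i)\Big)\Big\|^2-\int V_{R'}(x+tY(x))\rho(x)\,dx\\&\qquad+\sum_{i<j}\big\langle|x_i-x_j+t(Y(x_i)-Y(x_j))|^{-1}\big\rangle.\end{aligned}\tag{3.1}$$

This is at least $e(R')$, with equality at $(t,R')=(0,R)$. Hence the two expressions have the same derivative there, along any line on which (3.1) is differentiable. We make three choices.

First, take $Y=0$ and move either nucleus. Set

$$G(y):=\int\frac{\mathbf u\cdot(y-x)}{|y-x|^3}\rho(x)\,dx.$$

We obtain the Feynman–Hellmann formulas $e'(R)=zG(b)=-ZG(0)$, whence

$$e'(R)=zG(b)=\frac{Zz}N\big(G(b)-G(0)\big).\tag{3.2}$$

Second, let $r\le R/2$. Let $0\le\chi\le1$ be a smooth cutoff on the scale $r$, equal to 1 on $B(b,r/2)$ and supported in $B(b,r)$. Take $Y=\chi\mathbf u$ and $R'=R+t$, and set

$$f_0(x):=Z\frac{\mathbf u\cdot x}{|x|^3},\qquad f_b(x):=z\frac{\mathbf u\cdot(b-x)}{|b-x|^3}.$$

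Differentiating (3.1), we find

$$e'(R)=\int\big(\chi f_0+(1-\chi)f_b\big)\rho-\mathcal I+\mathcal K,\tag{3.3}$$

where

$$\mathcal I:=\sum_{i<j}\Big\langle(\chi(x_i)-\chi(x_j))\frac{\mathbf u\cdot(x_i-x_j)}{|x_i-x_j|^3}\Big\rangle,\qquad|\mathcal K|\le\frac Cr\int_{\operatorname{supp}\nabla\chi}\Big(\tau+\frac\rho{r^2}\Big).$$

The function averaged in each term of $\mathcal I$ is bounded by $C/(r|x_i-x_j|)$.

Third, take $Y(x)=x\zeta(x/R)$ and $R'=(1+t)R$, where $\zeta$ is a fixed smooth function equal to 1 on $B(0,2)$ and supported in $B(0,3)$. For $|x|\le2R$, we have $V_{R'}(x+tY(x))=V_R(x)/(1+t)$. For $t$ in a fixed interval $[0,t_0]$, the second derivative of (3.1) is therefore at most

$$C\int_{B(0,3R)}\Big(\tau+w+\frac\rho{R^2}+V_R\rho\Big)+CNR^2\int_{|x|>2R}\frac\rho{|x|^3}.$$

When $NR\ge1$, this is at most $CN^{5/2}R^{1/2}$, by (2.3), (2.4) and Hölder's inequality. Thus,

$$e((1+t)R)-e(R)\le tRe'(R)+Ct^2N^{5/2}R^{1/2}\qquad\text{for }0\le t\le t_0.\tag{3.4}$$

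3.2. *Distances of order at most $1/N$.* Assume (a), or assume (b) with $NR\to\ell<\infty$. In both cases, Lemma 2.4(i) applies. We use Schauder's estimate for the density inside a large ball and (2.4) for the density outside it. With Newton's theorem, this gives

$$N^{-2}G(y/N)\longrightarrow G^H(y):=\frac{\mathbf u\cdot y}{|y|^3}\int_{|x|<|y|}\rho^H\qquad\text{in }C^1_{loc}.$$

If $NR\to\ell>0$, then $N^{-2}G(b)\to G^H(\ell\mathbf u)>0$. If $NR\to0$, then

$$\frac{G(b)-G(0)}{N^3R}\longrightarrow\mathbf u\cdot\nabla G^H(0)=\frac{4\pi}3\rho^H(0)>0.$$

By (3.2), $e'(R)>0$ for large $N$, a contradiction.

3.3. *A small ratio of charges.* Assume (b) with $NR\to\infty$. Set

$$p:=\sqrt{N/R},\qquad r:=\max(\theta R,1/p),$$

so that $r/R\to0$, and let $\chi$ be as in (3.3). Since $z/r\le p^2$, we have

$$\int_{B(b,t)}V_R^{5/2}\le C\big(p^5t^3+z^{5/2}t^{1/2}\big)\le Cp^5t^3\qquad\text{for }r\le t\le R/2.$$

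For $t\ge R/2$, the integral is at most $CN^{5/2}t^{1/2}\le Cp^5t^3$. Hence Lemma 2.1 applies with $y=b$ and $s=r$.

For fixed $\eta>0$ and large $N$, a sum over dyadic shells gives

$$\int_{B(b,\eta R)}(1-\chi)|f_b|\rho\le C\eta\,zp^3R.$$

By (2.4), the region $|x|>LR$ contributes at most $CL^{-1/2}zp^3R$ when $L\ge2$. On the remaining region, we use Lemma 2.4(ii) on the scale $R$, with $v=1/|x|$. Letting $\eta\to0$ and $L\to\infty$ and using Newton's theorem, we get

$$\frac1{zp^3R}\int(1-\chi)f_b\rho\longrightarrow c_0\int_{|x|<1}|x|^{-3/2}dx>0.\tag{3.15'}$$

It remains to show that this term dominates. Note that $zp^3R=\theta p^5R^2$.

*Case* 1. $\theta NR\to\infty$. We use (3.3). By Lemma 2.1,

$$\int\chi|f_0|\rho+|\mathcal I|+|\mathcal K|\le\frac Cr\int_{B(b,r)}(p^2\rho+\tau+w)\le Cp^5r^2.$$

This is $o(zp^3R)$, because $r^2/(\theta R^2)=\max(\theta,(\theta NR)^{-1})\to0$.

*Case* 2. $\theta NR$ is bounded. Then $z/p=\theta Rp=\theta\sqrt{NR}\to0$. Thus $r=1/p$ for large $N$, and Lemma 2.2 applies at $b$. It gives

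$$\int\chi|f_b|\rho\le Czp^3r=o(zp^3R),$$

and we use (3.2), which reads $e'(R)=\int f_b\rho$.

In both cases, $e'(R)>0$ for large $N$. This excludes (b).

3.4. *Distances up to the Thomas–Fermi scale.* Assume (c) with $N^{1/3}R\to\ell<\infty$. In limiting expressions, $\theta$ denotes the limit of $z/N$. We claim that there is $c>0$ such that, for each $t\in(0,1]$,

$$\liminf_{N\to\infty}\frac{e((1+t)R)-e(R)}{N^{5/2}R^{1/2}}\ge ct.\tag{3.5}$$

Since $e'(R)\le0$, this contradicts (3.4) for small $t$.

*Case* 1. $\ell>0$. The claim follows from Fact 1.2(ii) and the Appendix, where we bound the derivative of $e^{TF}$ from below.

*Case* 2. $\ell=0$. Set $\lambda:=1+t$ and fix an integer $m$. Let $\rho^{(j)}$ be a ground state density for the potential $(1-j/m)V_R+(j/m)V_{\lambda R}$, which has at most three nuclei. Using the ground state of index $j$ as a trial state for index $j-1$ and summing, we get

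$$e(\lambda R)-e(R)\ge\frac1m\sum_{j=1}^m\int\rho^{(j)}(V_R-V_{\lambda R}).$$

The function $v_1-v_\lambda$ belongs to $L^{5/2}_{loc}$ and is $O(|x|^{-2})$ at infinity. By Lemma 2.4(ii) and (2.4), we may let $N\to\infty$ in each term. Letting then $m\to\infty$, we see that the left-hand side of (3.5) is at least

$$c_0\int_0^1\!\!\int\big((1-s)v_1+sv_\lambda\big)^{3/2}(v_1-v_\lambda)\,dx\,ds=\frac{2c_0}5\int\big(v_1^{5/2}-v_\lambda^{5/2}\big).$$

To evaluate this, consider the absolutely convergent integral

$$J(\lambda):=\int\Big(\frac{1-\theta}{|x|^{5/2}}+\frac\theta{|x-\lambda\mathbf u|^{5/2}}-v_\lambda^{5/2}\Big)dx.$$

Strict convexity of $s\mapsto s^{5/2}$ gives $J(1)>0$, and scaling gives $J(\lambda)=\sqrt\lambda\,J(1)$. The function $|x-\mathbf u|^{-5/2}-|x-\lambda\mathbf u|^{-5/2}$ is integrable and odd under a reflection, so its integral vanishes. Therefore

$$\int\big(v_1^{5/2}-v_\lambda^{5/2}\big)=J(\lambda)-J(1)=(\sqrt{1+t}-1)J(1),$$

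which proves (3.5).

3.5. *Larger distances.* Assume (c) with $N^{1/3}R\to\infty$. For $0<\eta<1/4$, let $O_\eta$ be the complement of $B(0,\eta R)\cup B(b,\eta R)$. We first show that

$$\int_{O_\eta}\rho=o(N).\tag{3.6}$$

Choose a smooth partition $\chi_0^2+\chi_b^2+\chi_\infty^2=1$ on the scale $\eta R$. Here $\chi_0$ and $\chi_b$ are supported in the two balls, and equal 1 on the concentric balls of half the radius. Let $\mathcal E_0$ and $\mathcal E_b$ be the reduced Hartree–Fock functionals of the two separate atoms. We apply the IMS localization formula, bound each nuclear potential by $2N/(\eta R)$ where its cutoff differs from 1, and drop nonnegative terms. This gives

$$\mathcal E_{V_R}(\gamma)\ge\mathcal E_0(\chi_0\gamma\chi_0)+\mathcal E_b(\chi_b\gamma\chi_b)-C_\eta\Big(\frac{N^2}R+\frac N{R^2}\Big).\tag{3.7}$$

The last term is $o(N^{7/3})$.

Let $\Gamma_0$ and $\Gamma_b$ be the density matrices of ground states of the two neutral atoms. By the same localization, cutting them off with $\chi_0$ and $\chi_b$ raises $\mathcal E_0$ and $\mathcal E_b$ by at most $o(N^{7/3})$. The two pieces have disjoint supports and their repulsion is $O(N^2/R)$. We use their sum as a trial state in (2.7), and apply (2.7) to each atom as well, to obtain

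$$e(R)\le E^{at}(Z,Z)+E^{at}(z,z)+o(N^{7/3}).\tag{3.8}$$

Recall that $Z\ge z\ge\delta N$. By Lieb's variational principle and Fact 1.2(iii), each of the first two terms on the right of (3.7) is at least the energy of the corresponding neutral atom, up to $o(N^{7/3})$. Suppose that $\int\chi_0^2\rho\le(1-\varepsilon)Z$ or $\int\chi_b^2\rho\le(1-\varepsilon)z$ along a subsequence. Then one of these terms is larger by $c(\varepsilon,\delta)N^{7/3}$, which contradicts (2.7) and (3.8). Since $Z+z=N$, this proves (3.6).

Next, apply (2.2) with a cutoff equal to 1 on $O_\eta$ and supported in $O_{\eta/2}$. By (3.6),

$$\int_{O_\eta}(\tau+w)\le C_\eta\frac NR\int_{O_{\eta/2}}\rho=o(N^2/R).\tag{3.9}$$

We now use (3.3) with $r=R/2$. Let $n_0$ and $n_b$ be the numbers of electrons in $B(0,\eta R)$ and $B(b,\eta R)$.

The function $\chi f_0+(1-\chi)f_b$ is $O(N/R^2)$ everywhere. It is at least $(1-C\eta)z/R^2$ on the first ball and at least $(1-C\eta)Z/R^2$ on the second.

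In $\mathcal I$, a pair in the same ball contributes nothing, and a pair with one electron in each ball contributes at most $(1+C\eta)/R^2$. By (3.9), the other pairs and the term $\mathcal K$ contribute $o(N^2/R^2)$. Thus, with $C$ independent of $\eta$,

$$R^2e'(R)\ge\langle zn_0+Zn_b-n_0n_b\rangle-C\eta N^2-o(N^2).$$

Finally,

$$zn_0+Zn_b-n_0n_b=Zz-(Z-n_0)(z-n_b)\ge Zz-\frac14(N-n_0-n_b)^2,$$

and $\langle(N-n_0-n_b)^2\rangle\le N\int_{O_\eta}\rho=o(N^2)$. Since $Zz\ge\delta N^2/2$, a small enough $\eta$ gives $e'(R)>0$ for large $N$. This excludes (c) and completes the proof. $\square$

**4. Proof of Proposition 1.6.** Set $\alpha:=1/Z\le2$ and $\lambda:=-e_\delta(a)$. The bottom of the spectrum can be computed on symmetric functions. We therefore work on $\Omega:=\{x<y\}$ with the form

$$\mathcal Q(\varphi):=\frac12\int_\Omega|\nabla\varphi|^2-\int_\Sigma\varphi^2+\frac\alpha2\int_{\mathbb R}\varphi(t,t)^2dt,$$

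where $\Sigma$ consists of the four half-lines $x=\pm a$ and $y=\pm a$ in $\Omega$.

Since $\alpha\le2$, the intermediate value theorem provides $q\in[1,2)$ such that

$$q=1+Se^{-4qa},\qquad\text{where }S:=\frac{2q-\alpha}{2q+\alpha}\ge0.\tag{4.1}$$

Note that $2q(1-S)=\alpha(1+S)$. We show that $\lambda>q^2$, and then that this forces $e_\delta'(a)>0$.

PROOF THAT $\lambda>q^2$. We use the trial function

$$\varphi:=\varphi_1+S\varphi_2,\qquad\varphi_1:=e^{-q(|x+a|+|y-a|)},\qquad\varphi_2:=e^{-q(|x-a|+|y+a|)}.$$

It is invariant under $(x,y)\mapsto(-y,-x)$, and $\Delta\varphi=2q^2\varphi$ outside $\Sigma$. At a point $(t,t)$, the derivative $\varphi_y-\varphi_x$ equals $\alpha\varphi$ if $|t|<a$ and vanishes if $|t|>a$. Integrating by parts,

$$\begin{aligned}\frac12\big(\mathcal Q(\varphi)+q^2\|\varphi\|^2\big)={}&\int_{-\infty}^a\big[\varphi(q\varphi_1-\varphi)\big](x,a)\,dx\\&+\int_a^\infty\big[\varphi(qS\varphi_2-\varphi)\big](a,y)\,dy+\frac\alpha2\int_a^\infty\varphi(t,t)^2dt.\end{aligned}$$

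The first integral is nonpositive, since by (4.1),

$$(q\varphi_1-\varphi)(x,a)=Se^{-4qa}\big(e^{-q|x+a|}-e^{q(x+a)}\big)\le0.$$

For $a\le x\le y$, we have $\varphi_1=\varphi_2=e^{-q(x+y)}$. The other two terms thus add up to

$$\frac{(1+S)e^{-4qa}}{2q}\Big(qS-1-S+\frac\alpha4(1+S)\Big)=\frac{(1+S)^2e^{-4qa}}{4q}(q-2)<0.\qquad\square$$

PROOF THAT $e_\delta$ IS STRICTLY INCREASING. By scaling, $a^2e_\delta(a)$ is concave. It is therefore enough to show that $e_\delta'(a)>0$ wherever the derivative exists.

The essential spectrum starts at the one-electron energy $-k(a)^2/2$, where $k=1+e^{-2ka}$ (see [2]). This function of $a$ has a positive derivative and lies above $e_\delta$. If the two agree at $a$, so do their derivatives, and we are done.

Otherwise, there is a positive, exponentially decaying ground state $\psi$, which we normalize on $\Omega$. By uniqueness, $\psi(x,y)=\psi(-y,-x)$. It satisfies $\Delta\psi=2\lambda\psi$ outside $\Sigma$ and $\psi_y-\psi_x=\alpha\psi$ on $\partial\Omega$, and its normal derivative jumps by $-2\psi$ across $\Sigma$.

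To justify the integrations by parts below, extend $\psi$ symmetrically and write $\psi=e^Fu$, with

$$F:=\frac\alpha2|x-y|-\sum_\pm\big(|x\pm a|+|y\pm a|\big).$$

Then $\Delta u+2\nabla F\cdot\nabla u+(|\nabla F|^2-2\lambda)u=0$ on $\mathbb R^2$. The coefficients are bounded, so $u$ is $C^1$. Hence $\psi$ is $C^1$ up to the boundary of each component of $\Omega\setminus\Sigma$, and its gradient decays exponentially.

We write $\bar\psi_x$ and $\bar\psi_y$ for the averages of the two one-sided derivatives across $\Sigma$. The Feynman–Hellmann formula for a displacement of the nucleus at $a$ reads

$$\frac12e_\delta'(a)=F_0+F_1,\tag{4.2}$$

where

$$F_0:=-2\int_{-\infty}^{-a}(\psi\bar\psi_y)(x,a)\,dx=2\int_a^\infty(\psi\bar\psi_x)(-a,y)\,dy,$$

$$F_1:=-2\int_{-a}^a(\psi\bar\psi_y)(x,a)\,dx-2\int_a^\infty(\psi\bar\psi_x)(a,y)\,dy.$$

The two expressions for $F_0$ agree by the symmetry of $\psi$.

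*Step* 1. We show that $F_0\ge0$. Let $P:=\{x<-a,\ y>a\}$, and let $\psi_x^-$ be the derivative from the left on $x=-a$. By Green's formula and symmetry,

$$2\int_a^\infty(\psi\psi_x^-)(-a,y)\,dy=\int_P(\psi_x^2+\lambda\psi^2)+\int_P(\psi_y^2+\lambda\psi^2)\ge2\sqrt\lambda\int_a^\infty\psi(-a,y)^2dy.$$

Here we used $\int_0^\infty(f'^2+\lambda f^2)\ge\sqrt\lambda f(0)^2$ in each variable. Since $\bar\psi_x=\psi_x^--\psi$ and $\lambda>1$, we get $F_0\ge0$.

*Step* 2. We compute $F_1-F_0$ by a Rellich identity. The field

$$j:=\Big(\frac12|\nabla\psi|^2+\lambda\psi^2\Big)(1,1)-(\psi_x+\psi_y)\nabla\psi$$

is divergence free outside $\Sigma$. We add its outward fluxes from the cells into which $\Sigma$ cuts $\Omega\cap\{x+y>0\}$. Set $g(t):=\psi(-t,t)$ for $t\ge0$. The contributions are as follows.

1. On $x+y=0$, symmetry gives $\psi_x+\psi_y=0$. The flux is $-\int_0^\infty(\frac12g'^2+2\lambda g^2)$.
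2. On $x=y>0$, the boundary condition gives the flux $-\frac\alpha2g(0)^2$.
3. On $y=a$, $|x|<a$, the two sides together give the density $-2\psi\bar\psi_y-\partial_x(\psi^2)$. On $x=a$, $y>a$, they give $-2\psi\bar\psi_x-\partial_y(\psi^2)$. The terms $\psi(a,a)^2$ cancel, and the total is $F_1+g(a)^2$.
4. On $x=-a$, $y>a$, the same computation gives $-F_0+g(a)^2$.

The sum vanishes, so that

$$F_1-F_0=\frac12\Big(\int_0^\infty(g'^2+4\lambda g^2)+\alpha g(0)^2-4g(a)^2\Big).\tag{4.3}$$

*Step* 3. Consider the form $\int_0^\infty g'^2+\alpha g(0)^2-4g(a)^2$. By (4.1), the positive function $e^{-2q|t-a|}+Se^{-2q(t+a)}$ is an eigenfunction with eigenvalue $-4q^2$. It is therefore the ground state, and the form is at least $-4q^2\int g^2$. Combining this with (4.2), (4.3) and Step 1, we obtain

$$e_\delta'(a)\ge4(\lambda-q^2)\int_0^\infty g^2>0.\qquad\square$$

## APPENDIX

Fix $\theta\in(0,1/2]$. We show that, on each compact subset of $(0,\infty)$, the derivative of $e^{TF}$ is bounded below by a positive constant almost everywhere. This is a quantitative form of the monotonicity proved in [3]. The reflection argument is of the kind used in [5].

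By scaling, $\ell^2e^{TF}(\ell)$ is concave, so $e^{TF}$ is locally Lipschitz. Let $\ell$ be a point of differentiability, let $\sigma$ and $\phi$ be as in Fact 1.2(i), and set $b:=\ell\mathbf u$. The potential $\sigma*|x|^{-1}$ is continuous and tends to 0 at infinity. By (2.5) and $e^{TF}\le0$, it is bounded uniformly in $\ell$.

Transport $\sigma$ as in the derivation of (3.3), with a cutoff $\chi$ equal to 1 near $b$. With $f(x):=\theta\,\mathbf u\cdot(b-x)/|b-x|^3$, we obtain

$$\frac{de^{TF}}{d\ell}=\lim_{\varepsilon\to0}\int_{|x-b|>\varepsilon}\Big(\sigma f-\chi\sigma\,\mathbf u\cdot\nabla\phi-\frac25c_0\phi^{5/2}\,\mathbf u\cdot\nabla\chi\Big).$$

The last two terms add up to $-\frac25c_0\,\mathbf u\cdot\nabla(\chi\phi^{5/2})$. On the sphere $|x-b|=\varepsilon$, we have $\phi=\theta/\varepsilon+O(1)$, so $\phi^{5/2}$ differs from a constant by $O(\varepsilon^{-3/2})$. The boundary term is thus $O(\varepsilon^{1/2})$.

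Let $\mathbb H:=\{x\cdot\mathbf u<\ell\}$, and let a star denote composition with the reflection in $\partial\mathbb H$. Since $f^*=-f$,

$$\frac{de^{TF}}{d\ell}=\lim_{\varepsilon\to0}\int_{\mathbb H\setminus B(b,\varepsilon)}(\sigma-\sigma^*)f.$$

The function $\phi-\phi^*$ is continuous on $\overline{\mathbb H}\setminus\{0\}$, because the singularity at $b$ cancels. It vanishes on $\partial\mathbb H$ and at infinity, and it tends to $+\infty$ at 0. On the set where it is negative, $-\Delta(\phi-\phi^*)=4\pi(\sigma^*-\sigma)\ge0$. By the maximum principle, this set is empty. Hence $\sigma\ge\sigma^*$ on $\mathbb H$, where $f>0$.

Finally, near the origin, $\phi\ge1/(2|x|)-C$ and $\phi^*\le C/\ell$. Thus $\sigma-\sigma^*\ge1$ on a ball around the origin whose radius is bounded below when $\ell$ stays in a compact set. The integral over this ball gives the required bound.
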